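\documentclass[preprint,12pt]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\da}{d_{\mathrm a}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\begin{frontmatter}

\title{An asymptotic prime power theorem for nonlinear perfect codes in \texorpdfstring{$A_n$}{An}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linear perfect codes of radius one in the root lattice $A_n$ are equivalent to Abelian planar difference sets of order $n$, and the prime power conjecture asserts that they exist only when $n$ is a prime power. Kova\v{c}evi\'c has conjectured that the same holds for nonlinear codes. We prove this stronger conjecture in asymptotic form: the number of dimensions $n\le N$ in which $A_n$ has a perfect code of radius one, with no assumption of linearity or periodicity, is $(1+o(1))N/\log N$. The main step is a multiplier theorem for arbitrary tilings. From it we deduce that the conditions of Bruck--Ryser and Mann are necessary for the existence of any perfect code, although no finite group or projective plane is available. We also show that at most $N/(\log N)^{3/2-o(1)}$ dimensions up to $N$ can admit a perfect code without admitting a linear one. As a consequence, multiset codes correcting two deletions fall short of the sphere-packing bound asymptotically for almost every alphabet size.
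\end{abstract}

\end{frontmatter}

\section{Introduction}

A \emph{perfect code} of radius one in a graph is a set of vertices whose closed neighborhoods partition the vertex set. We consider such codes in the root lattice
\begin{equation}
 A_n=\Big\{(x_0,\ldots,x_n)\in\Z^{n+1}\colon \sum_{i=0}^n x_i=0\Big\},
\end{equation}
where two points are adjacent if their difference is a root. Deleting the coordinate $x_0$ identifies this graph with $\Z^n$ under the asymmetric Manhattan metric $\da$ \cite{KovacevicTan2018}. Let $e^{(1)},\ldots,e^{(n)}$ be the standard basis of $\Z^n$, and put $e^{(0)}=0$. The ball of radius one is
\begin{equation}
 S_n(1,1)=\big\{e^{(i)}-e^{(j)}\colon 0\le i,j\le n\big\},
\end{equation}
and its cardinality will be denoted throughout by
\begin{equation}
 v=n^2+n+1.
\end{equation}
In this paper a perfect code in $A_n$ always has radius one. It is thus an arbitrary set $C\subseteq\Z^n$ such that the translates $c+S_n(1,1)$, $c\in C$, partition $\Z^n$. The code is \emph{linear} if $C$ is a sublattice.

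These codes are the diameter-two case of the tiling problem studied by Kova\v{c}evi\'c in \cite{Kovacevic2026}. That paper classifies the lattice diameter-perfect codes in $A_3$ by means of the packing density of the tetrahedron, and it leaves nonlattice tilings open. In diameter two and arbitrary dimension, existence is an arithmetic question. A \emph{planar difference set} of order $n$ is a set of $n+1$ elements in a group of order $v$ whose differences represent each nonzero element once. A linear perfect code in $A_n$ exists exactly when there is an Abelian planar difference set of order $n$ \cite{Kovacevic2022}. Singer \cite{Singer1938} constructed cyclic ones of every prime power order, and the \emph{prime power conjecture} states that no other order $n\ge2$ occurs. For cyclic groups it has been checked up to $2\cdot10^9$ \cite{BaumertGordon2004}, and Peluse \cite{Peluse2021} proved that
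\begin{equation}\label{eq:peluse}
 \#\{n\le N\colon \Z/v\Z\text{ contains a planar difference set}\}
 =(1+o(1))\frac{N}{\log N}.
\end{equation}

Kova\v{c}evi\'c \cite[Section 3]{KovacevicChapter} conjectured that nonlinear codes give no further dimensions. The classical tools do not address this statement. The theorems of Hall \cite{Hall1947} and Mann \cite{Mann1952} concern a finite group, and that of Bruck and Ryser \cite{BruckRyser1949} concerns a finite projective plane, whereas a nonlinear code is not known to produce either. Periodicity cannot be assumed on general grounds, since Greenfeld and Tao \cite{GreenfeldTao2024} have constructed tiles that tile only aperiodically. When $v$ is prime, a theorem of Szegedy \cite{Szegedy1998} reduces the question to the linear case, but these dimensions have density zero. We know of no earlier nonexistence result for composite $v$. (For the analogous problem in the Lee metric, see \cite{HorakKim2018} and the recent preprint \cite{ChenHuangLuo2026}.)

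Our first main result is that the number of admissible dimensions is asymptotically as conjectured.

\begin{theorem}[Asymptotic prime power theorem]\label{thm:main-count}
As $N\to\infty$,
\begin{equation}\label{eq:main-count}
 \#\{n\le N\colon A_n\text{ has a perfect code}\}=(1+o(1))\frac{N}{\log N}.
\end{equation}
Moreover, for every $\varepsilon>0$, there are only
\begin{equation}\label{eq:exceptions}
 O_\varepsilon\!\left(\frac{N}{(\log N)^{3/2-\varepsilon}}\right)
\end{equation}
integers $n\le N$ such that $A_n$ has a perfect code but no cyclic planar difference set of order $n$ exists.
\end{theorem}

Thus almost every dimension that carries a perfect code is a prime power. Theorem~\ref{thm:main-count} rests on the following necessary conditions, which hold in every dimension.

\begin{theorem}[Arithmetic conditions for perfect codes]\label{thm:main-conditions}
Let $n\ge2$, and suppose that $A_n$ has a perfect code. Let $\ell$ be a prime divisor of $v$, and let $d$ be the order of the subgroup of $\F_\ell^\times$ generated by the prime divisors of $n$.
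\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=2.4em]
 \item If $n$ is not a square, then $d$ is odd. In particular, every prime divisor of $n$ is then a quadratic residue modulo $\ell$.
 \item If $n=m^2$ with $m\ge2$, and if $\ell\mid m^2+m+1$ and $\ell>m+1$, then $d$ is odd.
 \item There is an integer $b$ with $0\le b\le2\sqrt n+(n+1)/\ell$ and $n+1\equiv b\pmod d$.
\end{enumerate}
\end{theorem}

Part (i) extends Mann's theorem \cite{Mann1952} to arbitrary codes, and it implies the Bruck--Ryser condition (Corollary~\ref{cor:bruck-ryser}).

The proof begins with a version of Hall's multiplier theorem that needs no group: every prime $p\mid n$ gives a convolution operator that carries perfect codes to perfect codes. We adjoin these operators, which have denominator $n$, to the ring of translations. For each $\ell\mid v$, a suitable minimal prime over the annihilator of the code yields a sum of $n+1$ roots of unity of $\ell$-power order that behaves like a character sum of a difference set. Annihilator ideals of tilings were studied by Kari and Szabados \cite{KariSzabados2020}, and Greenfeld and Tao \cite{GreenfeldTao2025} related integer solutions of convolution equations to characters of finite order. Here we must also prescribe the prime dividing the order and control the Galois action. The count then uses a sieve modeled on Peluse's, together with part (iii). Her theorem \eqref{eq:peluse} is invoked only for prime $v$.

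Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:multiplier} contains the multiplier theorem, and Section~\ref{sec:characters} proves Theorem~\ref{thm:main-conditions}. Theorem~\ref{thm:main-count} is proved in Section~\ref{sec:count}. Section~\ref{sec:consequences} treats explicit dimensions and multiset codes, and Section~\ref{sec:conclusion} states what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{The tiling equation}

Laurent polynomials in $X=(X_1,\ldots,X_n)$ act on functions on $\Z^n$ by $(X^af)(x)=f(x-a)$. For a Laurent polynomial $P$, write
\begin{equation}
 P^{(k)}=P(X_1^k,\ldots,X_n^k),\qquad \overline P=P^{(-1)}.
\end{equation}
Note that $P$ multiplies constant functions by $P(\mathbf 1)$, the sum of its coefficients. Put
\begin{equation}
 T=1+X_1+\cdots+X_n,\qquad B=\sum_{a\in S_n(1,1)}X^a=T\overline T-n.
\end{equation}
We identify a code with its indicator function. A function $f\colon\Z^n\to\{0,1\}$ is then a perfect code if and only if
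\begin{equation}\label{eq:tiling}
 Bf=1,\qquad\text{equivalently,}\qquad T\overline Tf=1+nf.
\end{equation}

The next lemma is a case of the dilation lemma, which goes back to Tijdeman \cite{Tijdeman1995}; see also \cite{HorakKim2018,Szegedy1998}. We include its short proof.

\begin{lemma}[Dilation]\label{lem:dilation}
If $f$ is a perfect code and $k\ge1$ is coprime to $v$, then $B^{(k)}f=1$.
\end{lemma}

\begin{proof}
Let $Q$ have nonnegative integer coefficients, with $Q(\mathbf 1)=v$ and $Qf=1$, and let $p\nmid v$ be prime. Then
\[
 Q^{(p)}f\equiv Q^pf=v^{p-1}\equiv1\pmod p,
\]
so $Q^{(p)}f\ge1$ everywhere. Since $Q(Q^{(p)}f)=Q^{(p)}1=v$, equality holds everywhere. Apply this successively to the prime factors of $k$, starting from $Q=B$.
\end{proof}

\subsection{Roots of unity of prime power order}

Let $\ell$ be an odd prime and $a\ge1$. Denote by $\mu_{\ell^a}$ the group of $\ell^a$-th roots of unity, and let $\zeta$ be a generator. For $\ell\nmid t$, let $\sigma_t$ be the automorphism $\zeta\mapsto\zeta^t$ of $\Q(\zeta)$. We use three standard facts.
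\begin{enumerate}[label=\textnormal{(C\arabic*)},leftmargin=3em]
 \item The roots of unity in $\Q(\zeta)$ are the numbers $\pm\zeta^j$, and $\Z[\zeta]/(1-\zeta)=\F_\ell$.
 \item The only quadratic subfield of $\Q(\zeta)$ is $\Q(\sqrt{\ell^*})$, where $\ell^*=(-1)^{(\ell-1)/2}\ell$.
 \item A function $w\colon\mu_{\ell^a}\to\Z$ satisfies $\sum_\xi w(\xi)\xi=0$ if and only if it is constant on each coset of $\mu_\ell$.
\end{enumerate}
Since $v=n(n+1)+1$, every prime divisor of $v$ is odd and coprime to $n(n+1)$.

\section{A multiplier theorem for arbitrary codes}\label{sec:multiplier}

Hall's theorem \cite{Hall1947} says that multiplication by a prime divisor of $n$ carries a cyclic planar difference set to one of its translates. In the following version, the translate is replaced by a second perfect code. The opening congruence is the one used in the classical proof.

\begin{theorem}[Multiplier theorem]\label{thm:multiplier}
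Let $f$ be a perfect code in $A_n$, and let $p$ be a prime divisor of $n$. Then there is a perfect code $f'$ such that
\begin{equation}\label{eq:multiplier}
 T^{(p)}\overline Tf=1+nf'\qquad\text{and}\qquad T^{(p)}f=Tf'.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:tiling},
\[
 T^{(p)}\overline Tf\equiv T^{p-1}(1+nf)\equiv(n+1)^{p-1}\equiv1\pmod p.
\]
The left side is nonnegative, so $s=T^{(p)}\overline Tf-1$ takes nonnegative integer values. Using \eqref{eq:tiling} again gives
\begin{align}
 Bs&=(n+1)^2-v=n,\label{eq:Bs}\\
 Ts&=T^{(p)}(1+nf)-(n+1)=nT^{(p)}f.\label{eq:Ts}
\end{align}

Suppose that $s(x)>0$. For each $0\le i\le n$, the integer $(Ts)(x+e^{(i)})$ is at least $s(x)$, and it is a multiple of $n$ by \eqref{eq:Ts}. It is therefore at least $n$. Hence
\[
 n+ns(x)=(\overline TTs)(x)=\sum_{i=0}^n(Ts)(x+e^{(i)})\ge n(n+1),
\]
so $s(x)\ge n$. On the other hand, $s(x)\le(Bs)(x)=n$.

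Thus $f'=s/n$ takes only the values $0$ and $1$. Equation \eqref{eq:Bs} says that it is a perfect code, and \eqref{eq:Ts} gives $Tf'=T^{(p)}f$.
\end{proof}

For each prime $p\mid n$, put
\begin{equation}
 U_p=\frac1n\,T^{(p)}\overline T.
\end{equation}
Let $R$ be the subring of $\Z[1/n][X_1^{\pm1},\ldots,X_n^{\pm1}]$ generated by the elements $X_i^{\pm1}$ and $U_p$.

\begin{corollary}\label{cor:integral}
Let $f$ be a perfect code, and put $g=vf-1$. Then $Pg$ is integer-valued for every $P\in R$.
\end{corollary}

\begin{proof}
By \eqref{eq:multiplier},
\[
 U_pg=\frac{v(1+nf')-(n+1)^2}{n}=vf'-1.
\]
Hence each generator of $R$ maps the set $\{vf-1\colon f\text{ is a perfect code}\}$ into itself. Every element of $R$ is an integer combination of products of generators.
\end{proof}

\section{Cyclotomic integers and proof of the arithmetic conditions}\label{sec:characters}

\subsection{From a code to a sum of roots of unity}

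\begin{proposition}\label{prop:alpha}
Let $n\ge2$, suppose that $A_n$ has a perfect code, and let $\ell\mid v$ be prime. Then there are $a\ge1$ and $\xi_0,\ldots,\xi_n\in\mu_{\ell^a}$ such that $\alpha=\xi_0+\cdots+\xi_n$ satisfies
\begin{equation}\label{eq:alpha}
 \alpha\overline\alpha=n,
 \qquad
 \frac{\sigma_p(\alpha)}{\alpha}\in\mu_{\ell^a}\quad\text{for every prime }p\mid n.
\end{equation}
\end{proposition}

\begin{proof}
Let $f$ be a perfect code, put $g=vf-1$, and let
\[
 I=\{P\in R\colon Pg=0\}.
\]
By Lemma~\ref{lem:dilation}, this ideal contains $B^{(k)}$ for every $k\ge1$ coprime to $v$.

\smallskip
\noindent\emph{Choice of a prime ideal.}
Since $n$ is invertible modulo $\ell$, the formula $\varphi(P)=P(\mathbf 1)\bmod\ell$ defines a ring homomorphism $\varphi\colon R\to\F_\ell$. If $P\in I$, then
\[
 P(\mathbf 1)=v\,(Pf)(0)\in v\Z[1/n].
\]
Hence $\varphi$ factors through $R/I$. Choose a minimal prime $\mathfrak p$ of $R/I$ contained in the kernel of $\varphi$, and put $\cO=(R/I)/\mathfrak p$. We continue to write $\varphi$ for the induced map $\cO\to\F_\ell$.

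The ring $R/I$ is finitely generated, hence Noetherian, so each of its minimal primes is the annihilator of an element \cite[Theorem 3.1]{Eisenbud1995}. Multiplication by such an element embeds the additive group of $\cO$ in $R/I\cong Rg$. By Corollary~\ref{cor:integral}, the additive group of $\cO$ is therefore isomorphic to a group of integer-valued functions on $\Z^n$. In particular, the finitely generated domain $\cO$ has characteristic zero, and we may regard it as a subring of $\CC$.

It also follows that
\begin{equation}\label{eq:algebraic}
 \text{every algebraic number in $\cO$ is an algebraic integer.}
\end{equation}
Indeed, if $\gamma\in\cO$ is algebraic, then $\Z[\gamma]$ is isomorphic to a group of integer-valued functions of finite rank. Evaluation at a suitable finite set of points is injective on such a group. Thus $\Z[\gamma]$ is finitely generated as a group, and $\gamma$ is integral.

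\smallskip
\noindent\emph{Separation of the roots of unity.}
Let $z_i\in\cO^\times$ be the image of $X_i$, and put $z_0=1$. Then $\varphi(z_i)=1$, and
\begin{equation}\label{eq:power-sums}
 \Big(\sum_{i=0}^nz_i^k\Big)\Big(\sum_{i=0}^nz_i^{-k}\Big)=n
 \qquad(k\ge1,\ \gcd(k,v)=1).
\end{equation}
Let $\Gamma\subseteq\cO^\times$ be the group generated by the $z_i$. If $\eta\in\Gamma$ has prime order $q$, applying $\varphi$ to $1+\eta+\cdots+\eta^{q-1}=0$ gives $q=\ell$. So the torsion subgroup of $\Gamma$ is contained in $\mu_{\ell^a}$ for some $a\ge1$.

Call two indices $i,j$ equivalent if $z_i/z_j$ is a root of unity. For each class $c$, let $u_c$ be one of the $z_i$ with $i\in c$, and put
\[
 \xi_i=z_i/u_c\in\mu_{\ell^a}\quad(i\in c),
 \qquad
 \alpha_c=\sum_{i\in c}\xi_i.
\]
We claim that exactly one $\alpha_c$ is nonzero. Put $L=v\ell^a$. The group $\Gamma^L$ of $L$-th powers is free Abelian, and its elements $u_c^L$ are distinct. Taking $k=1+jL$ in \eqref{eq:power-sums} gives
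\[
 \Big(\sum_c\alpha_cu_c\,(u_c^L)^j\Big)
 \Big(\sum_c\overline{\alpha_c}\,u_c^{-1}(u_c^{-L})^j\Big)=n
 \qquad(j\ge0).
\]
Geometric sequences with distinct ratios are linearly independent. Consequently,
\[
 \Big(\sum_c\alpha_cu_c\,[u_c^L]\Big)
 \Big(\sum_c\overline{\alpha_c}\,u_c^{-1}[u_c^{-L}]\Big)=n\,[1]
\]
in the group algebra $\CC[\Gamma^L]$. This algebra is a Laurent polynomial ring, so its units are the nonzero multiples of monomials. The claim follows.

The nonzero $\alpha_c$ equals $\alpha=\sum_i\xi_i$. Denote the corresponding $u_c$ by $u$. Since $\sigma_t(0)=0$, we obtain
\begin{equation}\label{eq:one-class}
 \sum_{i=0}^nz_i^t=\sum_cu_c^t\,\sigma_t(\alpha_c)=u^t\sigma_t(\alpha)
 \qquad(t\in\Z,\ \ell\nmid t).
\end{equation}
In particular, \eqref{eq:power-sums} with $k=1$ gives $\alpha\overline\alpha=n$.

\smallskip
\noindent\emph{The Galois action.}
Let $p\mid n$ be prime. By \eqref{eq:one-class}, the image of $U_p$ in $\cO$ is
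\[
 \frac{u^p\sigma_p(\alpha)\,u^{-1}\overline\alpha}{n}
 =u^{p-1}\frac{\sigma_p(\alpha)}{\alpha}.
\]
As $u$ is a unit of $\cO$, the number $\gamma=\sigma_p(\alpha)/\alpha$ lies in $\cO$. It is an algebraic integer by \eqref{eq:algebraic}. All conjugates of $\alpha$ have modulus $\sqrt n$, so all conjugates of $\gamma$ have modulus one. By Kronecker's theorem and (C1), $\gamma=\pm\zeta^j$ for some $j$. Finally,
\[
 \sigma_p(\alpha)\equiv\alpha\equiv n+1\not\equiv0\pmod{1-\zeta}.
\]
Hence $\gamma\equiv1\pmod{1-\zeta}$, and the sign is positive because $\ell$ is odd.
\end{proof}

For prime $v$ this recovers the relevant case of Szegedy's theorem \cite{Szegedy1998}.

\begin{corollary}\label{cor:prime}
If $n\ge2$, the number $v$ is prime, and $A_n$ has a perfect code, then there is a cyclic planar difference set of order $n$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:alpha} with $\ell=v$. The sum
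\[
 1+\sum_{i\ne j}\xi_i/\xi_j=\alpha\overline\alpha-n
\]
vanishes, has exactly $\ell$ terms, and includes the term $1$. By (C3), its terms are the elements of $\mu_\ell$, each occurring once. Hence $\{\xi_i/\xi_0\colon 0\le i\le n\}$ is a planar difference set in $\mu_\ell$.
\end{proof}

\subsection{The necessary conditions}

From this point the argument follows the usual character method for difference sets.

\begin{proof}[Proof of Theorem~\ref{thm:main-conditions}]
All three assertions are trivial if $d=1$, so assume that $d>1$. Take $\xi_0,\ldots,\xi_n$ and $\alpha$ from Proposition~\ref{prop:alpha}. The residues $t$ with $\sigma_t(\alpha)/\alpha\in\mu_{\ell^a}$ form a subgroup of the cyclic group $(\Z/\ell^a\Z)^\times$, and this subgroup contains every prime divisor of $n$. It therefore contains an element $t$ of order $d$ whose reduction modulo $\ell$ also has order $d$.

Write $\sigma_t(\alpha)=\zeta^j\alpha$. Since $t-1$ is invertible modulo $\ell^a$, we can solve $i(t-1)+j\equiv0\pmod{\ell^a}$. After multiplying all of $\xi_0,\ldots,\xi_n$ by $\zeta^i$, we have
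\begin{equation}\label{eq:fixed}
 \sigma_t(\alpha)=\alpha.
\end{equation}
Let $w(\xi)$ be the number of occurrences of $\xi$ among $\xi_0,\ldots,\xi_n$.

\smallskip
\noindent\emph{Part \textnormal{(i)}.}
If $d$ is even, then $t^{d/2}\equiv-1\pmod{\ell^a}$. By \eqref{eq:fixed}, $\alpha$ is real, so $\alpha^2=n$. Since $\ell\nmid n$, fact (C2) shows that $n$ is a square. The second assertion holds because an element of odd order is a square.

\smallskip
\noindent\emph{Part \textnormal{(ii)}.}
Suppose again that $d$ is even, so that $\alpha=\pm m$. We have $\alpha\equiv m^2+1\equiv-m\pmod\ell$ and $\ell\nmid2m$. Hence $\alpha=-m$. Applying (C3) to the relation $\alpha+m=0$ gives $w(\omega)=w(1)+m$ for every $\omega\in\mu_\ell\setminus\{1\}$. Thus $m(\ell-1)\le m^2+1$, which contradicts $\ell>m+1$.

\smallskip
\noindent\emph{Part \textnormal{(iii)}.}
On each coset of $\mu_\ell$, subtract from $w$ its minimum on that coset, and call the result $w'$. Then
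\begin{equation}\label{eq:mass}
 \sum_\xi w'(\xi)=n+1-h\ell
\end{equation}
for an integer $h$ with $0\le h\le(n+1)/\ell$. By (C3), $w'$ is the only nonnegative integer function that has a zero on every coset of $\mu_\ell$ and satisfies $\sum_\xi w'(\xi)\xi=\alpha$. By \eqref{eq:fixed}, it is therefore invariant under $\xi\mapsto\xi^t$. Every orbit of this map other than $\{1\}$ has length $d$, and $\ell\equiv1\pmod d$. Hence \eqref{eq:mass} gives
\[
 n+1\equiv w'(1)+h\pmod d.
\]

It remains to bound $w'(1)$. Choose $\omega\in\mu_\ell$ with $w'(\omega)=0$. By Fourier inversion,
\[
 w'(1)=w'(1)-w'(\omega)
 =\frac1{\ell^a}\sum_{k\bmod\ell^a}(1-\omega^{-k})\sum_\xi w'(\xi)\xi^k.
\]
The terms with $\ell\mid k$ vanish. For all other $k$, the inner sum is $\sigma_k(\alpha)$ and has modulus $\sqrt n$. So $w'(1)\le2\sqrt n$, and we may take $b=w'(1)+h$.
\end{proof}

\section{Counting dimensions and proof of the asymptotic theorem}\label{sec:count}

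\begin{proposition}\label{prop:composite}
For every $\varepsilon>0$, the number of $n\le N$ such that $n$ is not a prime power, $v$ is composite, and $A_n$ has a perfect code is $O_\varepsilon\big(N/(\log N)^{3/2-\varepsilon}\big)$.
\end{proposition}

The idea of sifting $n$ and $v$ simultaneously by Mann's condition is due to Peluse \cite{Peluse2021}. Such a sieve has no room when the least prime factor of $v$ is close to $n$, and her treatment of that range uses lattice points on hyperboloids. We use Theorem~\ref{thm:main-conditions}(iii) there.

Fix an integer $k\ge100$, let $N$ be large, and put
\begin{equation}
 y=N^{1/(100k)}.
\end{equation}
Implied constants in this section may depend on $k$. The letters $p,q,\ell$ denote primes, and we abbreviate $\log_2N=\log\log N$ and $\log_3N=\log\log\log N$.

\subsection{Sieve and character estimates}

We use the standard upper bound sieve \cite[Theorem 2.2]{HalberstamRichert1974} in the following form. Let $a\le N^{3/4}$ have at most $k+1$ prime factors, and let $0\le\rho(q)\le3$ for $3<q\le y$. Start with the integers $n\le N$ in one residue class modulo $a$. For each prime $3<q\le y$ not dividing $a$, remove $\rho(q)$ residue classes modulo $q$. Then the number of remaining integers is
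\begin{equation}\label{eq:sieve}
 \ll\frac Na\exp\Big(-\sum_{3<q\le y}\frac{\rho(q)}q\Big).
\end{equation}
The primes dividing $a$ may be kept in this sum because they contribute $O(1)$.

For $q>3$, the polynomial $x^2+x+1$ has $1+\leg{-3}q$ roots modulo $q$, all nonzero. In particular, a prime $\ell\le N$ divides $v$ for at most $4N/\ell$ values of $n\le N$.

For a nonsquare integer $s$, positive or negative, put
\begin{equation}
 \Sigma(s)=\sum_{3<q\le y}\frac1q\leg sq.
\end{equation}
We have $\Sigma(-3)=O(1)$. For varying $s$, the following estimate suffices.

\begin{lemma}\label{lem:bad}
There is an absolute constant $K_0$ with the following property. If $\cB$ is the set of nonsquare integers $s$ with $|s|\le3N$ and $\Sigma(s)>\log_3N+K_0$, then
\begin{equation}
 \sum_{s\in\cB}\frac1{|s|}\ll\frac1{(\log N)^2}.
\end{equation}
\end{lemma}

\begin{proof}
Consider a range $S\le|s|<2S$, where $S\le3N$ is a power of two. Put $u=\min\{y,3S^{1/4}\}$ and $W=(\log N)^3$.

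The Kronecker symbol $\chi=\leg{4s}{\cdot}$ is a real nonprincipal character modulo $4|s|$. For $x\ge3$ we have
\[
 \sum_{q\le x}\frac{\chi(q)}q=\log L\Big(1+\frac1{\log x},\chi\Big)+O(1).
\]
Moreover, $-(L'/L)(\sigma,\chi)\le C\log(4|s|)$ for $1<\sigma\le2$, with $C$ absolute \cite[Chapter 14]{Davenport2000}. Integrating from $1+1/\log y$ to $1+1/\log u$ shows that $\sum_{u<q\le y}\chi(q)/q$ is bounded above by an absolute constant. Estimating the primes up to $W$ trivially, we get
\[
 \Sigma(s)\le\log_3N+O(1)+V(s),
 \qquad
 V(s)=\sum_{W<q\le u}\frac1q\leg sq.
\]
If $K_0$ is large enough, then $s\in\cB$ implies $V(s)\ge1$. This can happen only if $W<u\le3S^{1/4}$.

For distinct odd primes $q,q'$, the sum of $\leg s{qq'}$ over any interval of integers $s$ has absolute value at most $qq'$. Hence, when $W<u$,
\[
 \sum_{|s|<2S}V(s)^2\ll S\sum_{q>W}\frac1{q^2}+u^2\ll\frac SW.
\]
Each of the $O(\log N)$ ranges thus contributes $O(1/W)$ to the sum in the lemma.
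\end{proof}

\subsection{Composite values of \texorpdfstring{$v$}{v}}

\begin{proof}[Proof of Proposition~\ref{prop:composite}]
For each $n$ to be counted, let $\ell$ be the least prime factor of $v$. Since $v$ is composite and $v<(n+1)^2$, we have $\ell\le N$.

First discard the squares. Next discard those $n$ for which $\ell^*\in\cB$, and those having a squarefree divisor $r>1$ with $r\in\cB$ or $-3r\in\cB$. By Lemma~\ref{lem:bad}, this removes $O(N/(\log N)^2)$ integers in all. Let $\cE$ be the set that remains. By Theorem~\ref{thm:main-conditions}(i), every $n\in\cE$ satisfies
\begin{equation}\label{eq:mann}
 \leg pq=1\qquad\text{whenever }p\mid n\text{ and }q\mid v.
\end{equation}
We divide $\cE$ into three parts.

\smallskip
\noindent\emph{Case 1: $n$ has fewer than $k$ distinct prime divisors up to $y$.}
Let $p$ be the least prime divisor of $n$. Then $p\le\sqrt N$, because $n$ is composite. Let $a$ be the product of the distinct prime divisors of $n$ up to $y$, or let $a=p$ if there are none. Thus $a\le\sqrt N$ is a squarefree divisor of $n$ with at most $k-1$ prime factors, and it determines $p$.

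Fix $a$, and let $3<q\le y$ with $q\nmid a$. Then $q\nmid n$. If $\leg pq=-1$, then also $q\nmid v$ by \eqref{eq:mann}. So \eqref{eq:sieve} applies with
\[
 \rho(q)=1+\frac12\left(1+\leg{-3}q\right)\left(1-\leg pq\right).
\]
Since neither $p$ nor $-3p$ lies in $\cB$,
\begin{align*}
 \sum_{3<q\le y}\frac{\rho(q)}q
 &=\frac32\log_2N-\frac{\Sigma(p)+\Sigma(-3p)}2+O(1)\\
 &\ge\frac32\log_2N-\log_3N-O(1).
\end{align*}
The sum of $1/a$ over all possible $a$ is $O((\log_2N)^{k-1})$. This case therefore contributes
\begin{equation}\label{eq:case1}
 \ll\frac{N(\log_2N)^k}{(\log N)^{3/2}}.
\end{equation}

\smallskip
In the other two cases, $n$ has distinct prime divisors $p_1,\ldots,p_k\le y$.

\smallskip
\noindent\emph{Case 2: $\ell\le N^{2/3}$.}
Fix $p_1,\ldots,p_k$ and $\ell$. Then $n$ lies in one of at most two residue classes modulo $a=p_1\cdots p_k\ell\le N^{3/4}$. Let $3<q\le y$ with $q\nmid a$. If $\leg{\ell^*}q=\leg q\ell=-1$, then $q\nmid n$ by \eqref{eq:mann}. If $\leg{p_i}q=-1$ for some $i$, then $q\nmid v$. So \eqref{eq:sieve} applies with
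\[
 \rho(q)=\frac12\left(1-\leg{\ell^*}q\right)
 +\left(1+\leg{-3}q\right)\Bigg(1-2^{-k}\sum_{r\mid p_1\cdots p_k}\leg rq\Bigg).
\]
None of the numbers $\ell^*$, $r$, $-3r$ with $1<r\mid p_1\cdots p_k$ lies in $\cB$. Hence
\[
 \sum_{3<q\le y}\frac{\rho(q)}q\ge\Big(\frac32-2^{-k}\Big)\log_2N-\frac52\log_3N-O(1).
\]
Summing over $p_1,\ldots,p_k$ and $\ell$, we find that this case contributes
\begin{equation}\label{eq:case2}
 \ll\frac{N(\log_2N)^{k+4}}{(\log N)^{3/2-2^{-k}}}.
\end{equation}

\smallskip
\noindent\emph{Case 3: $N^{2/3}<\ell\le N$.}
Let $d$ be as in Theorem~\ref{thm:main-conditions}, and put $e=(\ell-1)/d$.

Suppose first that $e\le N^{1/20}$. By Theorem~\ref{thm:main-conditions}(iii), we can write $n+1=b+dj$ with $0\le b\le3\sqrt N$. Here $|j|\le(N+1)/d\ll eN^{1/3}$. Since $ed\equiv-1\pmod\ell$,
\[
 en\equiv r\pmod\ell,
 \qquad\text{where}\quad r=e(b-1)-j,\quad |r|\ll N^{11/20}.
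\]
As $\ell\mid e^2v$, the prime $\ell$ divides the positive integer $r^2+re+e^2$. There are $O(N^{3/5})$ pairs $(e,r)$. For each of them this integer is $O(N^{11/10})$, so it has $O(1)$ prime divisors larger than $N^{2/3}$. Each such prime divides $v$ for $O(N^{1/3})$ values of $n$. Hence there are $O(N^{14/15})$ integers $n$ of this kind.

Now suppose that $e>N^{1/20}$. We use the pigeonhole argument familiar from work on Artin's conjecture; see \cite{GuptaMurty1984}. Fix $p_1,\ldots,p_k$ and a range $Y<\ell\le2Y$, where $N^{2/3}\le Y\le N$. Put
\[
 H=2YN^{-1/20},\qquad J=\lfloor H^{1/k}\rfloor.
\]
The subgroup of $\F_\ell^\times$ generated by $p_1,\ldots,p_k$ has order at most $d\le H<(J+1)^k$. So two of the products $\prod_ip_i^{j_i}$ with $0\le j_i\le J$ are congruent modulo $\ell$. It follows that $\ell$ divides the numerator of
\[
 p_1^{j_1}\cdots p_k^{j_k}-1
\]
for some nonzero integer vector $(j_1,\ldots,j_k)$ with all $|j_i|\le J$. There are $O(H)$ such vectors. Each numerator is nonzero and has absolute value at most $y^{kJ}\le N^J$, so it has at most $2J$ prime divisors larger than $N^{2/3}$. The number of possible primes $\ell$ is therefore
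\[
 \ll H^{1+1/k}\ll YN^{-1/20+1/k},
\]
and each of them accounts for $O(N/Y)$ values of $n$. There are at most $y^k=N^{1/100}$ tuples $(p_1,\ldots,p_k)$, and $O(\log N)$ ranges suffice. Since $k\ge100$, the total is $O(N^{97/100}\log N)$.

\smallskip
Case 3 is thus negligible compared with \eqref{eq:case1} and \eqref{eq:case2}. Choosing $k$ with $2^{-k}<\varepsilon$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main-count}]
Let $n\ge2$, and suppose that $A_n$ has a perfect code but that there is no cyclic planar difference set of order $n$. By Singer's theorem, $n$ is not a prime power. By Corollary~\ref{cor:prime}, $v$ is composite. Proposition~\ref{prop:composite} now gives \eqref{eq:exceptions}.

Conversely, if $\{0,b_1,\ldots,b_n\}$ is a planar difference set in $\Z/v\Z$, then the homomorphism $x\mapsto\sum_ix_ib_i$ maps $S_n(1,1)$ bijectively onto $\Z/v\Z$, and its kernel is a perfect code. So the counts in \eqref{eq:peluse} and \eqref{eq:main-count} differ by the quantity bounded in \eqref{eq:exceptions}. For $\varepsilon<1/2$ this is $o(N/\log N)$.
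\end{proof}

\section{Consequences for explicit dimensions and multiset codes}\label{sec:consequences}

\begin{corollary}[The Bruck--Ryser condition]\label{cor:bruck-ryser}
If $A_n$ has a perfect code and $n\equiv1,2\pmod4$, then $n$ is a square or has no prime divisor congruent to $3$ modulo $4$. In particular, $n$ is a sum of two squares.
\end{corollary}

\begin{proof}
Suppose that $n$ is not a square, and let $p\mid n$ be an odd prime. By Theorem~\ref{thm:main-conditions}(i), the Jacobi symbol $\leg pv$ equals $1$. Also $\leg vp=1$, since $v\equiv1\pmod p$. As $v\equiv3\pmod4$, quadratic reciprocity gives $p\equiv1\pmod4$.
\end{proof}

Other families follow by fixing $p$ and $\ell$ in Theorem~\ref{thm:main-conditions}(i). For example, $(p,\ell)=(2,3)$ excludes every nonsquare $n\equiv4\pmod6$.

\begin{corollary}\label{cor:small}
For $2\le n\le55$, the lattice $A_n$ has a perfect code if and only if $n$ is a prime power.
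\end{corollary}

\begin{proof}
Singer's construction covers the prime powers. The number $v$ is prime for
\[
 n=6,\,12,\,14,\,15,\,20,\,21,\,24,\,33,\,38,\,50,\,54,
\]
so these dimensions are excluded by Corollary~\ref{cor:prime} and \cite{BaumertGordon2004}. For each remaining $n$, the table gives primes $p\mid n$ and $\ell\mid v$ such that $p$ has even order modulo $\ell$.
\[
\begin{array}{l|c@{\qquad}l|c}
 n&(p,\ell)&n&(p,\ell)\\ \hline
 10,22,28,34,40,46,52&(2,3)&26&(2,19)\\
 55&(5,3)&45&(3,19)\\
 18,30,39,51&(3,7)&36&(2,43)\\
 42,48&(2,13)&44&(2,283)\\
 35&(5,13)&&
\end{array}
\]
Theorem~\ref{thm:main-conditions}(ii) excludes $n=36$, and part (i) excludes the others.
\end{proof}

The $K$-multisets over an alphabet of size $n+1$ can be identified with the points of
\[
 \Omega_K=\Big\{x\in\Z_{\ge0}^n\colon \sum_ix_i\le K\Big\}.
\]
A subset of $\Omega_K$ corrects two deletions exactly when its minimum $\da$-distance is at least three \cite{KovacevicTan2018}, that is, when its balls of radius one in $\Z^n$ are disjoint. Let $M_n(K)$ be the largest size of such a subset.

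\begin{corollary}[Multiset codes]\label{cor:multiset}
For every $n\ge1$,
\begin{equation}\label{eq:sphere}
 \limsup_{K\to\infty}\frac{M_n(K)}{|\Omega_K|}\le\frac1{n^2+n+1},
\end{equation}
with equality if and only if $A_n$ has a perfect code. Hence equality holds for exactly $(1+o(1))N/\log N$ of the integers $n\le N$.
\end{corollary}

\begin{proof}
The balls around the codewords are disjoint and lie within distance one of $\Omega_K$. There are $(1+o(1))|\Omega_K|$ points within that distance, which gives \eqref{eq:sphere}.

Suppose that equality holds. Along a sequence of values of $K$, the balls then miss only $o(|\Omega_K|)$ points of $\Omega_K$. So for every $r$, one of these packings covers some ball of radius $r$ entirely. Translate the center of that ball to the origin. A subsequence of the resulting codes converges pointwise as $r\to\infty$, and the limit is a perfect code.

Conversely, if $C$ is perfect, then the $v$ codes $C+a$, $a\in S_n(1,1)$, partition $\Z^n$. One of them contains at least $|\Omega_K|/v$ points of $\Omega_K$. The last assertion is Theorem~\ref{thm:main-count}.
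\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We have proved Kova\v{c}evi\'c's conjecture for radius one asymptotically, but not in every dimension. The full statement contains the prime power conjecture, which remains open. The first dimension that our conditions do not decide is $n=56$, where $v=31\cdot103$.

We also do not know whether a perfect code in $A_n$ always implies the existence of a linear one. Proposition~\ref{prop:alpha} treats the prime divisors of $v$ one at a time. A difference set would require the roots of unity obtained for different primes to come from a single homomorphism of $\Z^n$ onto a group of order $v$ that is injective on $S_n(1,1)$. A proof of such a compatibility would make the nonlinear conjecture equivalent to the classical one.

\end{document}
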